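\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathrm{C}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Bounds for Unambiguous DNFs and Alon-Saks-Seymour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pabbaraju recently constructed unambiguous DNFs of width $k$ with $0$-certificate complexity $\Omega(k^2)$, and deduced that an edge-disjoint union of $n$ bicliques can have chromatic number $2^{\Omega(\log^2 n)}$. We extend both theorems to complete trade-offs, and find the leading constant everywhere except at the two ends of each range. The largest $0$-certificate complexity of an unambiguous DNF with width $k$ and $m$ terms is $(1+o(1))\,k\log_2(m/k)$ whenever $m/k\to\infty$ and $m=2^{o(k)}$. The largest chromatic number of an edge-disjoint union of $n$ bicliques, with each vertex in at most $\Delta$ of them, is $n^{(1+o(1))\log_2(\Delta/\log_2 n)}$ whenever $\Delta/\log n\to\infty$ and $\Delta=n^{o(1)}$. The same formula governs Clique versus Independent Set for sets of size $\Delta$. For all other values of $m$ and $\Delta$ we obtain bounds that are tight up to constant factors (in the exponent, for graphs), and Pabbaraju's theorems are the endpoint cases. With no restriction on the number of terms, we place the extremal $0$-certificate complexity between $k^2/12$ and $(2/5+o(1))k^2$. In particular, the classical upper bound $\binom{k+1}{2}$ is not asymptotically tight.
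\end{abstract}

\section{Introduction}
\label{sec:intro}

We first recall the problem and what is known about it. All logarithms are to base $2$.

\paragraph{Unambiguous DNFs.} A DNF is an OR of terms, each a satisfiable AND of literals. Its \emph{width} is the largest number of literals in a term, and its \emph{size} is the number of terms. It is \emph{unambiguous} if no input satisfies two terms. For $x\in f^{-1}(0)$, let $\C_0(f,x)$ be the least number of coordinates of $x$ whose values force $f=0$. The \emph{$0$-certificate complexity} $\C_0(f)$ is the maximum of this quantity over $x\in f^{-1}(0)$.

Write $c(k,m)$ for the maximum of $\C_0(f)$ over unambiguous DNFs of width at most $k$ and size at most $m$. The terms of such a DNF are disjoint subcubes of density at least $2^{-k}$, so there are at most $2^k$ of them. Thus $c(k):=c(k,2^k)$ is the extremal value when only the width is restricted.

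The bound $c(k)\le k^2$ is classical \cite{Yan91,Goo15}, and its proof gives $c(k)\le\binom{k+1}{2}$. G\"o\"os \cite{Goo15} showed that $c(k)$ is superlinear by a polynomial factor. Balodis, Ben-David, G\"o\"os, Jain and Kothari \cite{BBGJK} proved $c(k)=\widetilde\Omega(k^2)$, and Pabbaraju \cite[Theorem 1]{Pab26} removed the logarithmic factors. His construction has size $2^{\Theta(k)}$, and its constants are unspecified. It has since been adapted to separate other query measures \cite{AIK26}. We ask for the exact form of the separation itself.

\paragraph{Puzzle.} What are the asymptotics of $c(k,m)$, including the leading constant?

\subsection{Sharp Solution for a Given Width and Size}

A simple halving argument gives $c(k,m)\le k\log(m/k)+2k$ for $m\ge k$. Our first result is that this bound is asymptotically attained.

\begin{theorem}[Unambiguous DNFs]
\label{thm:dnf}
\leavevmode
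\begin{enumerate}
\item[(a)] For every $\eps>0$ there is a constant $C$ such that, whenever $\lambda:=\log(m/k)$ satisfies $C\le\lambda\le k/C$,
\[
(1-\eps)\,k\lambda\ \le\ c(k,m)\ \le\ k\lambda+2k .
\]
The lower bound is attained by a DNF on at most $Ck\lambda$ variables.
\item[(b)] For all $k\ge1$ and $1\le m\le 2^k$, we have $c(k,m)=\Theta\big(k\log(1+m/k)\big)$.
\end{enumerate}
\end{theorem}

Taking $\eps=1/2$ and $\lambda\approx k/C$ gives width $k$, $O(k^2)$ variables and $\C_0=\Omega(k^2)$, which is the main theorem of \cite{Pab26}. The substance of Theorem~\ref{thm:dnf} is the constant $1$ in part (a).

\subsection{Application: Alon-Saks-Seymour and Clique versus Independent Set}

A \emph{biclique partition} of a graph is a partition of its edges into complete bipartite graphs. Alon, Saks and Seymour conjectured that a partition into $n$ bicliques forces $\chi\le n+1$. Huang and Sudakov \cite{HS12} disproved this. After the improvements in \cite{Goo15,BBGJK}, Pabbaraju \cite[Theorem 3]{Pab26} reached $\chi\ge 2^{\Omega(\log^2n)}$. The best published upper bound is $\chi\le 2^{\log^2(4n)/4}$, due to Fox \cite{Fox26}, who improved on Mubayi and Vishwanathan \cite{MV09}.

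The parameter that corresponds to DNF size is the number of bicliques through a vertex. Let $F(n,\Delta)$ be the largest chromatic number of a graph that has a partition into at most $n$ bicliques, with every vertex in at most $\Delta$ of them. The original problem is the case $\Delta=n$.

We treat Clique versus Independent Set \cite{Yan91,BLT14} at the same time. A vertex set $W$, called a \emph{cut}, \emph{separates} a clique $X$ from an independent set $Y$ if $X\subseteq W$ and $Y\cap W=\emptyset$. Let $\CS(n,\Delta)$ be the least number such that every $n$-vertex graph has that many cuts which together separate all disjoint pairs $X,Y$ with $|X|+|Y|\le\Delta$.

\begin{theorem}[Sharp Refutation of Alon-Saks-Seymour]
\label{thm:graph}
\leavevmode
\begin{enumerate}
\item[(a)] For every $\eps>0$ there is a constant $C$ such that, whenever $\lambda:=\log(\Delta/\log n)$ satisfies $C\le\lambda\le(\log n)/C$,
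\[
n^{(1-\eps)\lambda}\ \le\ F(n,\Delta)\ \le\ \CS(n,\Delta)\ \le\ n^{(1+\eps)\lambda}.
\]
The lower bound is attained by a graph with independence number less than $6n$.
\item[(b)] For all $n\ge4$ and $2\le\Delta\le n$, both $\log F(n,\Delta)$ and $\log\CS(n,\Delta)$ are
\[
\Theta\Big(\log n\cdot\log\Big(1+\frac{\Delta}{\log n}\Big)+\log\log n\Big).
\]
\end{enumerate}
\end{theorem}

For example, $F(n,\log^3n)=n^{(2+o(1))\log\log n}$. By part (b), the chromatic number stays polynomial in $n$ exactly when $\Delta=O(\log n)$.

Taking $\lambda\approx(\log n)/C$ recovers the bound $2^{\Omega(\log^2n)}$ of \cite{Pab26}, with a proof that uses no spectral analysis. Our graphs also have at most $6n\chi$ vertices. So in that case they have $\chi^{1+o(1)}$ vertices, compared with $\chi^{O(1)}$ in \cite{Pab26}.

Every cut defines a $0$-rectangle of Clique versus Independent Set. Conversely, every $0$-rectangle lies inside the rectangle of a cut, namely the union of its cliques. When each player's set has size at most $\Delta$, the worst-case $0$-cover number therefore lies between $\CS(n,\Delta)$ and $\CS(n,2\Delta)$.

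\begin{corollary}[Clique versus Independent Set]
Suppose that $\Delta/\log n\to\infty$ and $\Delta=n^{o(1)}$. For sets of size at most $\Delta$, the worst-case co-nondeterministic communication complexity of Clique versus Independent Set on $n$-vertex graphs is $(1+o(1))\log n\cdot\log(\Delta/\log n)$.
\end{corollary}

\subsection{The Constant in the Quadratic Separation}

The formula of Theorem~\ref{thm:dnf}(a) cannot persist up to $m=2^k$, since it would exceed $\binom{k+1}{2}$. It is natural to guess that $\binom{k+1}{2}$ is then the asymptotic answer. We show that it is not.

\begin{theorem}[Unrestricted Size]
\label{thm:constant}
For every $k\ge1$,
\[
\frac{k^2}{12}\ \le\ c(k)\ \le\ \frac{2k^2}{5}+\frac{5k}{4}.
\]
The lower bound is attained by an explicit DNF.
\end{theorem}

We do not determine the leading constant of $c(k)$, nor that of $\log F(n,n)$. Both remain open.

\section{Overview of Techniques}
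\label{sec:overview}

Sections~\ref{sec:dnf} and~\ref{sec:lifting} prove the lower bounds in Theorems~\ref{thm:dnf}(a) and~\ref{thm:graph}(a), and Section~\ref{sec:constant} proves Theorem~\ref{thm:constant}. The matching upper bounds are in Appendix~\ref{app:upper}, and the parts (b) are deduced in Appendix~\ref{app:ranges}.

\paragraph{Unambiguous DNFs.} We keep the framework of \cite{Pab26}. Variables are divided into $K$ buckets. Each term has its positive literals in one bucket, and uses a few negative literals in every other bucket to conflict with the terms there. The way we use random orders to keep these literals few is also taken from \cite{Pab26}.

That construction loses two factors of about $2$. A bucket with hitting number $h$ has about $4^h$ terms, and a term spends about two negative literals on each other bucket. We need $2^{(1+o(1))h}$ terms and $1+o(1)$ literals.

Both savings come from a random tournament of constant size. A vertex $u$ stands for the positive set consisting of $u$ and its out-neighbours, together with the single negative literal $u$ in another bucket. Any two such choices conflict. Moreover, as in Erd\H{o}s's solution of Sch\"utte's problem \cite{Erd63}, a small set $H$ misses about a $2^{-|H|}$ fraction of the positive sets. A bucket consists of many copies of the tournament, and its terms form a random code over the vertices. A copy in which $H$ is large may be skipped at a small extra cost.

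\paragraph{Lifting.} We replace each variable by a symbol of $b$ bits, where $b$ is a large constant. For a pair of vertices, a negative literal says that their symbols are equal. A positive literal says that their symbols differ under a one-bit hash. Each term then yields vertex-disjoint bicliques, so a vertex lies in few bicliques.

To find an edge in a large vertex set, we first find a bucket that retains most of its entropy after conditioning on everything its terms read elsewhere. We condition on a prefix of one sequence and a suffix of another, as in direct-sum arguments \cite{BR11}. This would normally cost a factor $2$. We avoid the loss by confining the reads to one of $r$ disjoint parts.

Inside the bucket, a sequential coupling in the style of Marton \cite{Mar86} gives two points whose hashes agree in at most $h$ places. Some term avoids these places. Finally, bicliques from the same bucket are kept edge-disjoint by recording the term in a cheat sheet \cite{ABK16}, whose cell is addressed by the sink of a tournament. The analysis of this step follows Chattopadhyay, Mande and Sherif \cite{CMS20}, who applied Shearer's inequality to the sink function.

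\paragraph{Unrestricted size.} The classical upper bound repeatedly picks a surviving term and fixes its variables for good. We instead remember only the last $d$ terms picked. Once $d>k/2$, their negative literals must overlap, and this gives the saving.

\section{Sharp Unambiguous DNF Separation}
\label{sec:dnf}

The DNFs and the graphs are both built from the following system. Think of $1/r$ as the error.

\begin{proposition}[Set-pair System]
\label{prop:system}
For every integer $r\ge4$ there is a constant $C_1$ with the following property. For all integers $h\ge C_1$ and $K\ge C_1h$ there exist
\begin{itemize}
\item a set $I=\bigsqcup_{t\in[r]}(I_t^+\sqcup I_t^-)$ with $|I|\le C_1h$,
\item an index set $\W=\bigsqcup_{t\in[r]}\W_t$ with $|\W|\le2^{(1+3/r)h}$,
\item distinct non-empty sets $P_w\subseteq I$ for $w\in\W$, and sets $N_{i,w}\subseteq[K]\times I$ for $i\in[K]$, $w\in\W$,
\end{itemize}
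such that:
\begin{enumerate}
\item[(P1)] For every $t$ and every $H\subseteq I$ with $|H|\le h$, some $w\in\W_t$ has $P_w\cap H=\emptyset$.
\item[(P2)] $|N_{i,w}|\le(1+16/r)K$ for all $i,w$.
\item[(P3)] If $i\ne j$ and $w,w'\in\W$, then $N_{i,w}$ meets $\{j\}\times P_{w'}$ or $N_{j,w'}$ meets $\{i\}\times P_w$.
\item[(P4)] If $w\in\W_t$, then $N_{i,w}\subseteq(\{j:j<i\}\times I_t^+)\cup(\{j:j>i\}\times I_t^-)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct the system in stages.

\paragraph{The tournament.} Let $s$ be large in terms of $r$, and in particular such that $(2ers)^{1/s}\le2^{1/r}$. Let $Q=Q_1\sqcup\dots\sqcup Q_r$ with $|Q_t|=8^s$, and fix subsets $Z_t\subseteq Q_t$ of size $4s$. For a tournament on $Q$, let $O(u)$ consist of $u$ and its out-neighbours. For all $u,u'$, equal or not, we have $u\in O(u')$ or $u'\in O(u)$. Also, $O(u)$ determines $u$. We claim that some tournament satisfies
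\begin{align}
Z_t\cap O(u)&\ne\emptyset &&\text{for all $t\in[r]$ and $u\in Q$},\label{eq:dominate}\\
\Pr_{u\in Q_t}[O(u)\cap H=\emptyset]&\ge2^{-(1+1/r)|H|} &&\text{for all $t\in[r]$ and $H\subseteq Q$ with $|H|<s$}.\label{eq:avoid}
\end{align}
Choose the tournament uniformly at random. Then \eqref{eq:dominate} fails with probability at most $r^28^s2^{-4s}=r^22^{-s}$.

Condition \eqref{eq:avoid} is trivial for $H=\emptyset$. Otherwise, the number of $u\in Q_t$ with $O(u)\cap H=\emptyset$ is binomial, with mean at least $(8^s-s)2^{-|H|}\ge4^s$. It suffices for this number to be at least $2^{-1/r}8^s2^{-|H|}$, which for large $s$ is at most $2^{-1/(2r)}$ times the mean. By the Chernoff bound, this fails with probability $\exp(-\Omega_r(4^s))$. There are $2^{O_r(s^2)}$ pairs $(t,H)$, so the claim follows. Fix such a tournament. It depends only on $r$.

\paragraph{Positive sets.} Let $\Gamma=\Gamma^+\sqcup\Gamma^-$ with $|\Gamma^+|=|\Gamma^-|=rh$. Put $I=\Gamma\times Q$ and $I_t^\pm=\Gamma^\pm\times Q_t$, so that $|I|=2r^28^sh$. A \emph{$t$-word} is a string $w\in(Q_t\cup\{*\})^\Gamma$ with at most $h/s$ stars. Define
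\[
P_w=\bigcup_{\gamma\,:\,w_\gamma\ne*}\{\gamma\}\times O(w_\gamma).
\]
This set is non-empty and determines $w$.

For each $t$, sample $M=\lceil|I|\,2^{(1+1/r)h}\rceil$ independent uniform strings from $Q_t^\Gamma$. Let $\W_t$ consist of all $t$-words obtained from a sample by replacing some entries with stars. The number of star patterns is at most $(2ers)^{h/s}\le2^{h/r}$. Hence $|\W|\le rM2^{h/r}\le2^{(1+3/r)h}$ when $C_1$ is large.

Fix $t$ and $H\subseteq I$ with $|H|\le h$, and write $H_\gamma=\{u:(\gamma,u)\in H\}$. In a sample, put a star at each $\gamma$ with $|H_\gamma|\ge s$. There are at most $h/s$ such positions. By \eqref{eq:avoid} and independence of the entries, the resulting word $w$ has $P_w\cap H=\emptyset$ with probability at least $2^{-(1+1/r)h}$. So all $M$ samples fail with probability at most $e^{-|I|}$. There are at most $2^{|I|}$ sets $H$, so for each $t$ some choice of samples satisfies (P1).

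\paragraph{Negative sets.} For each ordered pair $i\ne j$, let $\sigma_{ij}(1),\dots,\sigma_{ij}(rh)$ be an enumeration of $\Gamma^+$ if $i<j$, and of $\Gamma^-$ if $i>j$. These enumerations are chosen below. Let $\ell_{ij}(w)$ be the least $\ell$ with $w_{\sigma_{ij}(\ell)}\ne*$.

For $w\in\W_t$, the set $N_{i,w}$ consists of the following elements for each $j\ne i$, where $\ell=\ell_{ij}(w)$:
\[
\big(j,\sigma_{ji}(a),z\big)\ \text{ for all $a<\ell$ and $z\in Z_t$},
\qquad\text{and}\qquad
\big(j,\sigma_{ji}(\ell),w_{\sigma_{ij}(\ell)}\big).
\]
Property (P4) is immediate.

\paragraph{Pairwise incompatibility.} Let $i\ne j$, $w\in\W_t$ and $w'\in\W$. Put $\ell=\ell_{ij}(w)$, $\ell'=\ell_{ji}(w')$, $u=w_{\sigma_{ij}(\ell)}$ and $u'=w'_{\sigma_{ji}(\ell')}$. Then $\{j\}\times P_{w'}$ contains $\{(j,\sigma_{ji}(\ell'))\}\times O(u')$.

If $\ell>\ell'$, then $N_{i,w}$ contains $\{(j,\sigma_{ji}(\ell'))\}\times Z_t$, and the two sets meet by \eqref{eq:dominate}. The case $\ell<\ell'$ is symmetric. If $\ell=\ell'$, we may assume by symmetry that $u\in O(u')$. Then $(j,\sigma_{ji}(\ell),u)$ lies in both $N_{i,w}$ and $\{j\}\times P_{w'}$. This proves (P3).

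\paragraph{Choosing the enumerations.} Choose them independently and uniformly, and put $\eta=1/(rs)\le1/4$. Fix $i$ and $w$. At most an $\eta$ fraction of either half of $\Gamma$ is starred in $w$, so $\Pr[\ell_{ij}(w)-1\ge a]\le\eta^a$. Therefore
\[
\E\,2^{\ell_{ij}(w)-1}\le1+\sum_{a\ge1}2^{a-1}\eta^a\le1+2\eta\le2^{3\eta}.
\]
By independence and Markov's inequality, $\sum_{j\ne i}(\ell_{ij}(w)-1)\ge4\eta K$ has probability at most $2^{-\eta K}$. There are at most $K2^{2h}$ pairs $(i,w)$, and $K2^{2h-\eta K}<1$ when $C_1$ is large. So for some choice of enumerations, every pair satisfies
\[
|N_{i,w}|=K-1+4s\sum_{j\ne i}(\ell_{ij}(w)-1)\le K+16s\eta K=(1+16/r)K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:dnf}(a)]
Choose $r$ large in terms of $\eps$, and set
\[
K=\Big\lfloor\frac{k}{1+17/r}\Big\rfloor,\qquad h=\Big\lfloor\frac{\lambda}{1+3/r}\Big\rfloor .
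\]
If $C$ is large enough, then $h\ge C_1$, $K\ge rC_1h$ and $Kh\ge(1-\eps)k\lambda$. Take the system of Proposition~\ref{prop:system}. On variables indexed by $[K]\times I$, define
\[
f(z)=\bigvee_{i\in[K],\,w\in\W}\Big(\bigwedge_{v\in P_w}z_{i,v}\ \wedge\bigwedge_{v\in I\setminus P_w}\neg z_{i,v}\ \wedge\bigwedge_{e\in N_{i,w}}\neg z_e\Big).
\]
Terms with the same $i$ conflict because the sets $P_w$ are distinct. Terms with different $i$ conflict by (P3). So the DNF is unambiguous. Its width is at most $|I|+(1+16/r)K\le k$, its size is at most $K2^\lambda\le m$, and it has $K|I|\le C_1k\lambda$ variables.

The all-zero input is a $0$-input. Suppose that a certificate for it fixes at most $h$ variables in some bucket $\{i\}\times I$. By (P1), some $\{i\}\times P_w$ contains no fixed variable. The indicator vector of this set agrees with the certificate and satisfies the term $(i,w)$, a contradiction. Hence $\C_0(f)>Kh\ge(1-\eps)k\lambda$.
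\end{proof}

\section{Lifting without Loss in the Constant}
\label{sec:lifting}

We now turn the set-pair system into a graph. The \emph{density} of $S\subseteq\Omega$ is $|S|/|\Omega|$.

\begin{proposition}[Lifting]
\label{prop:lifting}
For every integer $r\ge4$ there are constants $b$ and $C_2$ with the following property. For all integers $h\ge C_2$ and $K\ge C_2h$, there is a graph with a biclique partition such that:
\begin{enumerate}
\item[(i)] there are at most $2^{(1+17/r)Kb}$ bicliques;
\item[(ii)] each vertex lies in at most $K2^{(1+4/r)h}$ of them;
\item[(iii)] every independent set has density less than $2^{-(1-2/r)Khb}$.
\end{enumerate}
\end{proposition}

For a random variable $X$ with values in a specified finite set $\Omega$, define the \emph{deficiency} $\df(X\mid Y)=\log|\Omega|-\mathrm H(X\mid Y)$, where $\mathrm H$ is Shannon entropy. We use three standard facts.
\begin{itemize}
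\item Deficiency is non-negative, and further conditioning cannot decrease it.
\item It obeys the chain rule $\df(X,Y\mid Z)=\df(X\mid Z)+\df(Y\mid X,Z)$. In particular, $\df(X)+\df(Y)\le\df(X,Y)$.
\item If $\df(X\mid Y)\le d$, then given some value of $Y$, the support of $X$ has density at least $2^{-d}$.
\end{itemize}

\subsection{One-bit Hashes}

The point of the next lemma is the coefficient $1/b$ in front of $d$. It is best possible, because fixing $j$ coordinates costs $d=jb$.

\begin{lemma}[Disagreeing Hashes]
\label{lem:hash}
Let $q=2^b$ with $b\ge2$, and let $Y\subseteq[q]^I$ have density at least $2^{-d}$. There are a function $\phi:[q]\to\{-1,1\}$ and points $y,y'\in Y$ with
\[
\big|\{v\in I:\phi(y_v)=\phi(y'_v)\}\big|\le\frac{d+(2+2\log b)|I|}{b}.
\]
\end{lemma}

\begin{proof}
First consider a distribution $\nu$ on $[q]$. Let $A=\{x:\nu(x)>b^{-2}\}$, so that $|A|\le b^2$. Then
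\[
\mathrm H(\nu)\le1+2\log b+(1-\nu(A))b,
\]
which gives $\nu(A)\le(\df(\nu)+1+2\log b)/b$. For a uniformly random $\phi$, Cauchy--Schwarz now gives
\begin{equation}
\label{eq:bias}
\E_\phi\Big|\sum_x\nu(x)\phi(x)\Big|\le\nu(A)+\Big(\sum_{x\notin A}\nu(x)^2\Big)^{1/2}\le\nu(A)+\frac1b\le\frac{\df(\nu)+2+2\log b}{b}.
\end{equation}

Order $I$, let $X$ be uniform on $Y$, and put $\beta_v(x)=\E[\phi(X_v)\mid X_{<v}=x_{<v}]$. Apply \eqref{eq:bias} to each conditional distribution, and use $\sum_v\df(X_v\mid X_{<v})=\df(X)\le d$. This shows that some $\phi$ satisfies
\[
\sum_{v\in I}\E|\beta_v(X)|\le\frac{d+(2+2\log b)|I|}{b}.
\]

Fix this $\phi$. We generate two points $X,X'$ one coordinate at a time. Given both prefixes, each of $X_v$ and $X'_v$ is drawn from the conditional distribution determined by its own prefix. The signs $\phi(X_v)$ and $-\phi(X'_v)$ then have total variation distance $|\beta_v(X)+\beta_v(X')|/2$. So we can couple the two draws to make $\phi(X_v)=\phi(X'_v)$ hold with exactly this conditional probability.

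Both $X$ and $X'$ are uniform on $Y$. The expected number of agreements is therefore at most $\sum_v\E|\beta_v(X)|$, and some outcome has no more than this.
\end{proof}

\subsection{Recording a Message}

For positive integers $R$ and $L$, let $\Lambda$ be the vector space over $\mathbb F_2$ with coordinates $\binom{[R]}{2}\sqcup([R]\times[L])$. For $\rho\in[R]$, let $J_\rho$ consist of the unordered pairs containing $\rho$, together with $\{\rho\}\times[L]$. We say that $\delta\in\Lambda$ \emph{displays} $(\rho,\mu)$, where $\mu\in\mathbb F_2^L$, if
\[
\delta_{\{\rho,\rho'\}}=\mathbf 1[\rho<\rho']\ \text{ for all }\rho'\ne\rho,
\qquad\text{and}\qquad
(\delta_{(\rho,1)},\dots,\delta_{(\rho,L)})=\mu .
\]
This condition prescribes $\delta$ exactly on $J_\rho$. A vector displays at most one pair $(\rho,\mu)$, because distinct $\rho$ and $\rho'$ prescribe opposite values at $\{\rho,\rho'\}$.

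\begin{lemma}[Every Message Is Available]
\label{lem:message}
Let $A,A'\subseteq\Lambda$ have density at least $2^{-d}$, where $R>4d$. For every $\mu\in\mathbb F_2^L$ there are $\rho\in[R]$, $a\in A$ and $a'\in A'$ such that $a+a'$ displays $(\rho,\mu)$.
\end{lemma}

\begin{proof}
Let $X$ and $X'$ be uniform on $A$ and $A'$, and order the coordinates. Each coordinate lies in at most two of the sets $J_\rho$, so
\[
\sum_\rho\df(X_{J_\rho})\le\sum_\rho\sum_{e\in J_\rho}\df(X_e\mid X_{<e})\le2d .
\]
The same holds for $X'$. Hence some $\rho$ has $\df(X_{J_\rho})+\df(X'_{J_\rho})\le4d/R<1$. The projections of $A$ and $A'$ to $J_\rho$ then both have density greater than $1/2$. Their sumset is therefore all of $\mathbb F_2^{J_\rho}$.
\end{proof}

\subsection{The Graph and Its Biclique Partition}

Take the system of Proposition~\ref{prop:system}. Choose an integer $b\ge r$, depending only on $r$, such that
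\begin{equation}
\label{eq:b}
C_1(3+2\log b)/b\le1/r .
\end{equation}
Put $q=2^b$, $R=4hb+1$ and $L=\lceil\log(2^q|\W|)\rceil$. Note that $|I|$, $R$ and $L$ are all $O_r(h)$. Give each pair $(w,\phi)$, with $w\in\W$ and $\phi:[q]\to\{-1,1\}$, a distinct name $\mu(w,\phi)\in\mathbb F_2^L$.

The vertex set is $V=([q]^I\times\Lambda)^K$. We write a vertex as $(y,a)$ with $y\in[q]^{[K]\times I}$ and $a\in\Lambda^K$. Two vertices $(y,a)$ and $(y',a')$ form an edge of \emph{type} $(i,w,\phi,\rho)$ if
\begin{enumerate}
\item[(E1)] $y_e=y'_e$ for every $e\in N_{i,w}$;
\item[(E2)] $\phi(y_{i,v})\ne\phi(y'_{i,v})$ for every $v\in P_w$;
\item[(E3)] $a_i+a'_i$ displays $(\rho,\mu(w,\phi))$.
\end{enumerate}
These conditions are symmetric, and there are no loops because $P_w\ne\emptyset$. Let $G$ be the graph formed by the edges of all types.

\paragraph{Every edge has one type.} For a given $i$, condition (E3) determines $w$, $\phi$ and $\rho$. Suppose that an edge had types with different buckets $i\ne j$. By (P3), there would be a coordinate at which (E1) for one type makes $y$ and $y'$ equal, while (E2) for the other makes them different.

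\paragraph{Every type is a union of vertex-disjoint bicliques.} Fix a type, and define the \emph{view} of the vertex $(y,a)$ to be
\[
\big((y_e)_{e\in N_{i,w}},\ (\phi(y_{i,v}))_{v\in P_w},\ a_i|_{J_\rho}\big).
\]
Consider the map on views that keeps the first component, negates the second, and adds the vector prescribed by (E3) to the third. This is an involution without fixed points. Two vertices form an edge of the given type exactly when the involution exchanges their views. So each orbit contributes one biclique, and these bicliques are vertex-disjoint. We discard those with an empty side.

\paragraph{Counting.} A vertex lies in at most one biclique of each type. For large $C_2$, the number of types is
\[
K\,|\W|\,2^qR\le K2^{(1+4/r)h},
\]
which proves (ii). A type has at most $2^{b|N_{i,w}|+|I|+R+L}$ views. By (P2), the logarithm of the total number of bicliques is at most
\[
(1+16/r)Kb+\log K+O_r(h)\le(1+17/r)Kb
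\]
for large $C_2$. This proves (i).

\subsection{Bounding Independent Sets}

Let $U\subseteq V$ have density at least $2^{-D}$, where $D=(1-2/r)Khb$. We prove (iii) by finding an edge inside $U$. Let $X$ be uniform on $U$, so that $\df(X)\le D$.

\paragraph{Choosing a part.} The $r$ sets of coordinates $[K]\times(I_t^+\cup I_t^-)$ are disjoint. So for some $t$, the restriction of $X$ to the $t$-th set has deficiency at most $D/r$. Fix this $t$.

Split the $i$-th bucket of $X$ as $(A_i,B_i,E_i)$. Here $A_i$ holds the symbols indexed by $I_t^+$, $B_i$ holds those indexed by $I_t^-$, and $E_i$ holds everything else, including the component in $\Lambda$. With $A=(A_i)_i$, $B=(B_i)_i$ and $E=(E_i)_i$, we have $\df(A,B)\le D/r$.

\paragraph{Choosing a bucket.} By the chain rule, followed by further conditioning,
\begin{align*}
&\df(A_i,B_i,E_i\mid A_{<i},B_{>i})\\
&\qquad=\df(A_i\mid A_{<i},B_{>i})+\df(B_i\mid A_{\le i},B_{>i})+\df(E_i\mid A_{\le i},B_{\ge i})\\
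&\qquad\le\df(A_i\mid A_{<i},B)+\df(B_i\mid A,B_{>i})+\df(E_i\mid A,B,E_{<i}).
\end{align*}
Summed over $i$, the last line equals
\[
\df(A\mid B)+\big(\df(B\mid A)+\df(E\mid A,B)\big)\le\df(A,B)+\df(X)\le(1+1/r)D .
\]
Put $d=(1-1/r)hb$, and note that $(1+1/r)D/K\le d$. Then some $i$ has $\df(A_i,B_i,E_i\mid A_{<i},B_{>i})\le d$.

Consequently, there is a set $U'\subseteq U$ on which $(A_{<i},B_{>i})$ is constant, and whose projection $S\subseteq[q]^I\times\Lambda$ to bucket $i$ has density at least $2^{-d}$. By (P4), any two members of $U'$ satisfy (E1) for this $i$ and \emph{every} $w\in\W_t$.

\paragraph{Finding the edge.} For $x\in[q]^I$, let $S_x=\{a\in\Lambda:(x,a)\in S\}$. Let $Y$ be the set of those $x$ for which $S_x$ has density at least $2^{-d-1}$. The other fibres contribute at most $2^{-d-1}$ to the density of $S$, so $Y$ has density at least $2^{-d-1}$.

Lemma~\ref{lem:hash} gives $\phi$ and $x,x'\in Y$ such that the set $H=\{v:\phi(x_v)=\phi(x'_v)\}$ satisfies
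\[
|H|\le\frac{d+1+(2+2\log b)|I|}{b}\le\Big(1-\frac1r\Big)h+\frac{(3+2\log b)C_1h}{b}\le h,
\]
where the last step is \eqref{eq:b}. By (P1), some $w\in\W_t$ has $P_w\cap H=\emptyset$. This gives (E2).

Since $d+1\le hb$, we have $R>4(d+1)$. Lemma~\ref{lem:message} therefore gives $\rho$, $a\in S_x$ and $a'\in S_{x'}$ such that $a+a'$ displays $(\rho,\mu(w,\phi))$. This gives (E3).

Two members of $U'$ that project to $(x,a)$ and $(x',a')$ now form an edge of type $(i,w,\phi,\rho)$. This completes the proof of Proposition~\ref{prop:lifting}. \qed

\subsection{Concluding the Chromatic Number Bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:graph}(a)]
Choose $r$ large in terms of $\eps$, and set
\[
K=\Big\lfloor\frac{\log n}{(1+17/r)b}\Big\rfloor,\qquad h=\Big\lfloor\frac{\lambda}{1+4/r}\Big\rfloor,\qquad D=(1-2/r)Khb .
\]
If $C$ is large enough, then Proposition~\ref{prop:lifting} applies and $D\ge(1-\eps)\lambda\log n+3$. The resulting graph $G$ has a partition into at most $n$ bicliques. Each vertex lies in at most $K2^\lambda\le\Delta$ of them, and independent sets have density less than $2^{-D}$. This already gives $\chi(G)\ge2^D$.

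To make the independence number small, we sample vertices, as Alon and Szegedy \cite{AS99} do in a related setting. Draw $n'=\lceil n2^D\rceil$ independent uniform vertices of $G$, and treat repeated draws as non-adjacent twins. The resulting graph $G'$ inherits a biclique partition with the same two bounds.

Every independent set of $G$ is contained in one of the at most $2^n$ sets obtained by deleting one side of each biclique. Each of these sets is independent, so it receives $6n$ or more draws with probability at most
\[
\binom{n'}{6n}2^{-6nD}\le\Big(\frac{e(n+1)}{6n}\Big)^{6n}<2^{-n}.
\]
Hence some outcome has independence number less than $6n$. For this outcome, $\chi(G')\ge n'/(6n)\ge n^{(1-\eps)\lambda}$.
\end{proof}

\section{Bounds on the Constant in the Quadratic Separation}
\label{sec:constant}

We use the following standard reformulation here and in Appendix~\ref{app:upper}. To bound $\C_0(f,x)$, we may negate variables and assume that $x$ is the all-zero input. Write each term as a pair $(P,N)$, the sets of its positive and negative variables. Every $P$ is non-empty, since $f(x)=0$. Unambiguity says that distinct terms satisfy
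\begin{equation}
\label{eq:conflict}
P\cap N'\ne\emptyset\quad\text{or}\quad P'\cap N\ne\emptyset .
\end{equation}
Finally, $\C_0(f,x)$ equals the least size $\tau$ of a set that meets every $P$.

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
We treat the two bounds separately.

\paragraph{Lower bound.} For $k\le3$, write the OR of $k$ variables as an unambiguous DNF, with one term for each position of the first $1$. This gives $c(k)\ge k$.

Let $k\ge4$ and $K=\lceil k/3\rceil$. For each pair $e\in\binom{[K]}{2}$, take a list of variables $z_{e,1},\dots,z_{e,k}$. The smaller element of $e$ \emph{owns} the odd positions of the list, and the larger element owns the even positions.

There is one term for each $i\in[K]$ and each choice of positions $(p_e)_{e\ni i}$ that are owned by $i$ and satisfy $\sum_ep_e\le k$. The term asserts that, for every $e\ni i$, the first $1$ in list $e$ is at position $p_e$. Its width is $\sum_ep_e\le k$. Two terms with the same $i$ disagree about some list, and terms for $i\ne j$ disagree about the list $\{i,j\}$. So the DNF is unambiguous.

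Consider a certificate for the all-zero input, and suppose that it fixes $h_i$ variables owned by $i$. In each list $e\ni i$, let $p_e$ be the first position owned by $i$ that is not fixed, where positions beyond $k$ count as not fixed. Then
\[
\sum_{e\ni i}p_e\le(K-i)+2(i-1)+2h_i .
\]
The left side is at least $k+1$, since otherwise the corresponding term is consistent with the certificate. Summing over $i$ and using $k\le3K\le k+2$, we get
\[
2\sum_ih_i\ge K(k+1)-3\binom K2=\frac{K(2k+5-3K)}{2}\ge\frac{k^2}{6}.
\]

\paragraph{Upper bound.} Suppose that $\tau>\frac25k^2+\frac54k$. Call a sequence of terms $(P_1,N_1),(P_2,N_2),\dots$ \emph{$d$-fresh} if
\[
P_j\cap(P_i\cup N_i)=\emptyset\qquad\text{whenever }0<j-i\le d .
\]
Such terms $i$ and $j$ are distinct, so \eqref{eq:conflict} gives $N_j\cap P_i\ne\emptyset$. For $j>d$, the sets $P_{j-d},\dots,P_{j-1}$ are pairwise disjoint. Hence $|N_j|\ge d$ and $|P_j|\le k-d$. In particular, there is no infinite $k$-fresh sequence.

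An infinite $0$-fresh sequence exists trivially. We reach a contradiction by showing, for each $d<k$, that an infinite $d$-fresh sequence yields an infinite $(d+1)$-fresh one.

Put $a=k-d$, and consider any $d$-fresh sequence of length $\ell\ge3d+1$. We count the variables in its last $d$ terms. For each $j$ with $\ell-d<j\le\ell$ and each $i$ with $j-d\le i<j$, choose $v_{ij}\in N_j\cap P_i$. For fixed $j$, these are $d$ distinct variables. So term $j$ has at most $a$ other variables, and they include all of $P_j$. These other variables contribute at most $da$ in total.

If $i>\ell-d$, then $v_{ij}\in P_i$ has already been counted. Otherwise $i=\ell-2d+p$ for some $1\le p\le d$. Exactly $p$ values of $j$ go with this $i$, and $|P_i|\le a$ because $i>d$. So this $i$ contributes at most $\min(p,a)$ further variables. The last $d$ terms therefore involve at most
\[
da+\sum_{p=1}^d\min(p,a)=
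\begin{cases}
dk-\frac12d^2+\frac12d\ \le\ \frac38k^2+\frac14k&\text{if }d\le a,\\[3pt]
2ak-\frac52a^2+\frac12a\ \le\ \frac25k^2+\frac14k&\text{if }d>a
\end{cases}
\]
variables. Hence the last $d+1$ terms involve at most $\frac25k^2+\frac54k<\tau$ variables, and the positive set of some term avoids all of them.

Append that term. The sequence is still $d$-fresh, so we can repeat this step forever, starting from the first $3d+1$ terms of the given sequence. The appended terms form an infinite $(d+1)$-fresh sequence, as required.
\end{proof}

\appendix

\section{Optimality of Theorems~\ref{thm:dnf} and~\ref{thm:graph}}
\label{app:upper}

The upper bounds are variants of the halving argument of Yannakakis \cite{Yan91}.

\begin{lemma}
\label{lem:dnf-upper}
We always have $c(k,m)\le m$. If $m\ge k$, then $c(k,m)\le k\log(m/k)+2k$.
\end{lemma}

\begin{proof}
We bound $\tau$, in the notation of Section~\ref{sec:constant}. Taking one variable from each positive set gives $\tau\le m$.

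Suppose that $j$ terms remain to be hit. By \eqref{eq:conflict} and averaging, one of them, say $(P,N)$, is such that $N$ meets the positive sets of at least $(j-1)/2$ of the others. Add $N$ and one element of $P$ to the hitting set. This adds at most $k$ variables and leaves at most $j/2$ terms. After $\lceil\log(m/k)\rceil$ rounds, at most $k$ terms remain, and $k$ more variables hit them all.
\end{proof}

The next reduction is known; see \cite{HS12,BLT14}. We include it to check that it preserves $\Delta$.

\begin{lemma}
\label{lem:reduction}
$F(n,\Delta)\le\CS(n,\Delta)$.
\end{lemma}

\begin{proof}
Let the bicliques of $G$ be $(A_j,B_j)$ for $j\in[n]$, padding with empty ones if necessary. Define a graph on $[n]$ by joining $j\ne j'$ when $A_j\cap A_{j'}\ne\emptyset$.

For a vertex $v$ of $G$, the set $X_v=\{j:v\in A_j\}$ is a clique of this graph. The set $Y_v=\{j:v\in B_j\}$ is independent: if $j,j'\in Y_v$ are distinct and $u\in A_j\cap A_{j'}$, then the edge $uv$ is covered twice. These two sets are disjoint, and $|X_v|+|Y_v|\le\Delta$.

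Colour $v$ by a cut that separates $X_v$ from $Y_v$. If $u\in A_j$ and $v\in B_j$, then $j$ belongs to the cut of $u$ but not to that of $v$. So the colouring is proper.
\end{proof}

\begin{lemma}
\label{lem:cs-upper}
Let $n\ge4$. Then $\CS(n,\Delta)\le\lceil2^\Delta\Delta\ln(2n+1)\rceil$. If $\lambda=\log(\Delta/\log n)\ge1$, then also $\CS(n,\Delta)\le n^{\lambda+\log\lambda+9}$.
\end{lemma}

\begin{proof}
There are at most $(2n+1)^\Delta$ pairs to separate, and a uniformly random cut separates each with probability at least $2^{-\Delta}$. The first bound follows from a union bound.

For the second, put $t=\lceil\lambda+\log\lambda\rceil$ and $p=2^{-t}\le1/2$. Two trivial cuts handle the pairs with an empty side, so let $X$ and $Y$ be non-empty. Apply the minimax theorem to the adjacency matrix between $X$ and $Y$. One of the following holds:
\begin{itemize}
\item there is a distribution on $X$ under which each $y\in Y$ is adjacent to the sample with probability at most $1/2$;
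\item there is a distribution on $Y$ under which each $x\in X$ is non-adjacent to the sample with probability at most $1/2$.
\end{itemize}
The two cases are exchanged by complementing the graph, swapping $X$ and $Y$, and complementing the cut. Consider the first. Drawing $t$ samples shows that there are $x_1,\dots,x_t\in X$ whose closed neighbourhoods intersect in a set $W\supseteq X$ with $|W\cap Y|\le p\Delta$.

Now generate a random cut without reference to $X$ and $Y$. Guess the case, guess $x_1,\dots,x_t$ uniformly, form $W$, and delete each vertex of $W$ independently with probability $p$. Since $p\Delta\le(\log n)/\lambda$ and $t+2\le5\lambda$, this cut separates $X$ from $Y$ with probability at least
\[
\tfrac12n^{-t}(1-p)^\Delta p^{\,p\Delta}\ \ge\ \tfrac12n^{-t}\,2^{-(t+2)p\Delta}\ \ge\ \tfrac12n^{-t-5}.
\]
There are at most $3^n$ pairs, so $4n^{t+6}$ independent cuts separate all of them with positive probability. Finally, $4n^{t+6}+2\le n^{\lambda+\log\lambda+9}$.
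\end{proof}

For large $\lambda$ we have $\log\lambda+9\le\eps\lambda$. These three lemmas therefore complete the proofs of Theorems~\ref{thm:dnf}(a) and~\ref{thm:graph}(a).

\section{The Remaining Parameter Ranges}
\label{app:ranges}

In both proofs, $C$ is the constant from part (a) for $\eps=1/2$. We may assume that $k$ and $n$ are large in terms of $C$, since finitely many cases affect only the implied constants.

\begin{proof}[Proof of Theorem~\ref{thm:dnf}(b)]
The upper bound follows from Lemma~\ref{lem:dnf-upper}. For the lower bound, let $\lambda=\log(m/k)$.

If $\lambda<C$, use the OR of $\min(m,k)$ variables, with one term for each position of the first $1$. It gives $c(k,m)\ge\min(m,k)=\Omega(k\log(1+m/k))$. If $C\le\lambda\le k/C$, use part (a). If $\lambda>k/C$, apply part (a) with size $\lfloor k2^{k/C}\rfloor\le m$. This gives $c(k,m)=\Omega(k^2)$, which suffices because $m\le2^k$.
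\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}(b)]
Let $\lambda=\log(\Delta/\log n)$. When $\lambda$ is bounded above, the claimed expression is $\Theta(\Delta+\log\log n)$. When $\lambda\ge1$, it is $\Theta(\lambda\log n)$. So Lemmas~\ref{lem:reduction} and~\ref{lem:cs-upper} give the upper bounds, and it remains to bound $F$ from below.

Suppose that $\lambda<C$, and put $j=\min(\Delta,\lfloor\log n\rfloor)$. Repeated bisection partitions the complete graph on $2^j$ vertices into $2^j-1$ bicliques, with each vertex in $j$ of them. Hence $\log F(n,\Delta)\ge j=\Omega(\Delta)$.

Next consider the classical shift graph. Its vertices are the pairs $(x,y)$ with $1\le x<y\le n$, and its edges join $(x,y)$ to $(y,z)$. Grouping the edges by $y$ gives a partition into at most $n$ bicliques, with each vertex in at most two. In a proper colouring, let $S_x$ be the set of colours of the vertices $(x,\cdot)$. For $x<y$, the colour of $(x,y)$ lies in $S_x\setminus S_y$. So the $n$ sets $S_x$ are distinct, and $F(n,\Delta)\ge\log n$. Together, these two examples settle the case $\lambda<C$.

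If $C\le\lambda\le(\log n)/C$, use part (a). If $\lambda>(\log n)/C$, apply part (a) with $\lfloor n^{1/C}\log n\rfloor\le\Delta$ in place of $\Delta$. This gives $\log F(n,\Delta)=\Omega(\log^2n)$, which suffices because $\Delta\le n$.
\end{proof}

\end{document}
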